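\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\Sq}{Sq}
\let\le\leqslant
\let\ge\geqslant

\title{Graphs whose Eulerian trails have every possible label}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which group elements are labels of Eulerian trails between two fixed vertices of a group-labeled graph? Kim, McCarty, and McFarland determined when there is only one label, and asked for the general answer. We give an exact answer for highly connected graphs, over every group. If there are at most $k$ labels and the graph is $360k\log_2^3(2k)$-edge-connected, then after a shifting the labels are precisely the products of all the edge labels, taken in any order and with any orientations. Edge-connectivity $2k$ is not enough. We also determine the subgroup that the labels generate.
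\end{abstract}

\section{Introduction}

In a group-labeled graph $(G,\gamma)$, the two orientations of each edge carry inverse elements of a group $\Gamma$. The label of a trail is the product of the elements along it. Fix vertices $a$ and $b$ which are joined by an Eulerian trail, and write $L(G,\gamma)$ for the set of labels of the Eulerian trails from $a$ to $b$. Kim, McCarty, and McFarland~\cite{KMM} characterized when this set has one element. They posed the problem of determining $L(G,\gamma)$ in general, and pointed out that even the subgroup it generates was not understood.

There is an obvious upper bound. Let $\Pi(G,\gamma)$ be the set of all products $\gamma(\vec e_1)\cdots\gamma(\vec e_m)$, where the edges of $G$ are listed in any order and with any orientations. This set ignores the incidences of $G$ entirely, and it contains $L(G,\gamma)$. Shifting merely translates $L(G,\gamma)$, but it can change $\Pi(G,\gamma)$ drastically. So every shifting gives its own upper bound. We prove that in a highly connected graph one of these bounds is exact.

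Let $\ell(\Gamma,k)$ be the largest number of terms in a strictly increasing chain of subgroups of $\Gamma$, each of order at most $k$. Thus $1\le \ell(\Gamma,k)\le\log_2(2k)$. See Theorem~\ref{thm:full} for a more detailed version of the following statement.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any group, and let $(G,\gamma)$ be a $\Gamma$-labeled graph with $1\le |L(G,\gamma)|\le k$. If $G$ is $360k\,\ell(\Gamma,k)^3$-edge-connected, then there is a shifting $\gamma'$ of $\gamma$ such that
\[
L(G,\gamma')=\Pi(G,\gamma').
\]
\end{theorem}

In other words, after one shifting we can identify all the vertices of $G$ without creating a new label. The set $\Pi(G,\gamma')$ has one element exactly when the edge labels commute and have order at most two. So for $k=1$ the conclusion is that of~\cite{KMM}, where it is proved with edge-connectivity $3$.

The required connectivity does not depend on the size of $G$, and it is nearly optimal. Proposition~\ref{prop:lower} shows that $2k$ does not suffice over the infinite dihedral group. For that group, and for every group whose finite subgroups have bounded order, our bound is linear in $k$.

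For a group $K$, let $\Sq(K)$ be the subgroup generated by all squares. The set $L(G,\gamma)$ always lies in one coset of $\Sq(\Gamma)$. So when $\Gamma$ is finite we may take $k=|\Sq(\Gamma)|$, and Theorem~\ref{thm:main} determines the labels of every sufficiently connected $\Gamma$-labeled graph.

We also answer the question about the generated subgroup. For finite groups this needs far less connectivity.

\begin{theorem}\label{thm:subgroup}
Let $(G,\gamma)$ be a $\Gamma$-labeled graph with an Eulerian trail from $a$ to $b$, and let $K$ be the group of labels of closed walks at $a$. Suppose that the hypotheses of Theorem~\ref{thm:main} hold, or that $\Gamma$ is finite and $G$ is $10\,\ell(\Gamma,|\Gamma|)^2$-edge-connected. Then the elements $xy^{-1}$ with $x,y\in L(G,\gamma)$ generate $\Sq(K)$. Hence $L(G,\gamma)$ generates the same subgroup as $\Sq(K)$ together with any one label.
\end{theorem}

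A motivation of~\cite{KMM} is to understand decompositions into circuits through a fixed vertex, which arise in the theory of vertex-minors. Corollary~\ref{cor:decomp} determines the labels of these decompositions in highly connected graphs.

Two problems remain open. Our results do not describe the labels of graphs of low connectivity. We also do not know whether edge-connectivity $2k+1$ suffices in Theorem~\ref{thm:main}, as it does for $k=1$.

\subsection*{Related Work}

The closest earlier results concern immersions over a finite group $\Gamma$. McCarty, McFarland, and Wollan~\cite{MMW} proved a structure theorem for graphs with a forbidden labeled immersion, with a parameter of order $|\Gamma|^{\mathcal O(\log|\Gamma|)}$. Eleftheriadis, McCarty, McFarland, Protopapas, and Wollan~\cite{EMMPW} extended it to immersions which use every edge of an Eulerian graph. They found one more obstruction, which lives in an elementary abelian $2$-quotient of $\Gamma$. These theorems say roughly that a highly connected part is either universal or has few edges outside a proper subgroup. They do not say which labels occur in the second case. Theorem~\ref{thm:main} does, and it applies to infinite groups. Our descent through subgroups by means of a packing/covering lemma follows the general strategy of~\cite{MMW}.

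For rooted circuit decompositions of signed graphs, see McCarty~\cite{McCarty}. For unlabeled graphs, Cai and Fleischner~\cite{CF} studied Eulerian trails through a few specified edges in a given order. In Theorem~\ref{thm:main} the order of every edge is prescribed, and we ask only for a trail with the same label. We build circuits from disjoint spanning trees as in Jaeger~\cite{Jaeger}.

Rearranged products are a classical subject in group theory. D\'enes and Hermann~\cite{DH} proved that the products of all elements of a finite group, in all orders, form a coset of the commutator subgroup. Growing a product set until it acquires a stabilizer is a standard technique, used for instance in non-abelian zero-sum theory~\cite{Olson}. Our Lemma~\ref{lem:reversal} is in the spirit of the pigeonhole arguments for rewritable groups~\cite{CLMR}.

\subsection*{Outline}

Section~\ref{sec:prelim} contains the notation, the lower bound, and two lemmas about reversing part of a product. In Section~\ref{sec:absorbers} we find a subgroup $K$ which contains almost all edge labels, together with many subgraphs that each realize a whole coset of $\Sq(K)$. In Section~\ref{sec:main} we choose the shifting and prove Theorem~\ref{thm:main}. Section~\ref{sec:applications} treats the generated subgroup and circuit decompositions.

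\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have loops and parallel edges. We write $E=E(G)$ and identify subgraphs with their edge sets. Each edge $e$ has two \emph{arcs} $\vec e$ and $\vec e^{\,-1}$, with $\gamma(\vec e^{\,-1})=\gamma(\vec e)^{-1}$. A \emph{circuit} is a closed trail, possibly empty. An edge set is \emph{even} if all its degrees are even, and \emph{spanning} if it contains a spanning tree of $G$. Note that $\Sq(K)$ is the smallest normal subgroup of $K$ whose quotient is an elementary abelian $2$-group.

A \emph{shifting} of $\gamma$ is given by an element $\alpha_v\in\Gamma$ for each vertex $v$. It relabels each arc $\vec e$ from $u$ to $v$ by $\alpha_u\gamma(\vec e)\alpha_v^{-1}$. To \emph{normalize on} a spanning tree $T$ is to take $\alpha_v$ to be the label of the path in $T$ from $a$ to $v$. Afterwards every arc of $T$ has label $1$. Normalizing does not change the label of any closed walk at $a$, and it multiplies $L(G,\gamma)$ on the right by a constant.

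For a spanning set $F$, let $K(F)$ be the group of labels of closed walks at $a$ in $F$, and let $H(F)=\Sq(K(F))$. If $\gamma$ is normalized on a tree in $F$, then $K(F)$ is generated by the labels of the arcs of $F$.

By the theorem of Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}, every $2\theta$-edge-connected graph has $\theta$ edge-disjoint spanning trees. (We regard a one-vertex graph as having arbitrarily many, all empty.) We also use the following result.

\begin{theorem}[{\cite[Proposition 3.1]{KMM}}]\label{thm:KMM}
If a $3$-edge-connected group-labeled graph has an Eulerian trail from $a$ to $b$, and all such trails have the same label, then it has a shifting whose labels generate an elementary abelian $2$-group.
\end{theorem}

\subsection*{Petals}

A \emph{petal} is the edge set of a circuit at $a$. For a petal $A$, let $L(A)$ be the set of labels of the circuits at $a$ with edge set $A$. Then $L(A)^{-1}=L(A)$. If $A$ and $B$ are disjoint petals, then $A\cup B$ is a petal and $L(A)L(B)\subseteq L(A\cup B)$. If $A$ lies in a spanning set $F$, then normalizing on a tree in $F$ shows that $L(A)$ lies in one coset of $H(F)$ in $K(F)$.

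We use three constructions repeatedly.
\begin{itemize}
\item \emph{Parity.} For any edge set $X$ and spanning tree $T$, there is $J\subseteq T$ such that $X\triangle J$ is even. In particular, the union of two disjoint spanning trees contains a spanning petal.
\item \emph{Routing.} Let $T$ and $T'$ be disjoint spanning trees which avoid $e$. To \emph{route} $\vec e$ is to form the circuit which follows $T$ from $a$ to the tail of $\vec e$, traverses $\vec e$, and returns to $a$ in $T'$.
\item \emph{Completion.} If disjoint petals $A_1,\dots,A_m$ all avoid one spanning tree, then the remaining edges form a trail $R$ from $a$ to $b$. So $L(A_1)\cdots L(A_m)\gamma(R)\subseteq L(G,\gamma)$.
\end{itemize}

\begin{lemma}\label{lem:generators}
Suppose that $F$ contains disjoint spanning trees $T_1,T_2,T_3$. Then $K(F)$ is generated by the labels of the circuits at $a$ which lie in a set $T_i\cup T_j\cup\{e\}$ with $e\in F$.
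\end{lemma}
\begin{proof}
Let $P_i(v)$ be the path in $T_i$ from $a$ to $v$. The group $K(F)$ is generated by the labels of the walks $P_1(u)\vec eP_1(v)^{-1}$, where $\vec e$ is an arc of $F$ from $u$ to $v$. Choose $i\neq j$ with $e\notin T_i\cup T_j$. The label of this walk is the product of the labels of $P_1(u)P_i(u)^{-1}$, $P_i(u)\vec eP_j(v)^{-1}$, and $P_j(v)P_1(v)^{-1}$. Each of these is a circuit of the required kind or has label $1$.
\end{proof}

\subsection*{Connectivity is necessary}

\begin{proposition}\label{prop:lower}
For every $k\ge1$ there is a $2k$-edge-connected graph, labeled over the infinite dihedral group, such that $1\le|L(G,\gamma)|\le k$ and $|\Pi(G,\gamma')|>k$ for every shifting $\gamma'$.
\end{proposition}
\begin{proof}
Let $\Gamma=\langle s,t\mid s^2=t^2=1\rangle$ and $N=3k+1$. Take two vertices $a=b$ and $v$, joined by $2k$ edges with label $1$. Add $N$ loops labeled $s$ at $a$, and $N$ loops labeled $t$ at $v$.

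An Eulerian circuit makes $k$ excursions to $v$, so the reduced form of its label has at most $k$ letters $t$. The numbers of letters $s$ and $t$ are both congruent to $N$, and thus to $k-1$, modulo $2$. Among reduced words with the right parity of letters $s$, one has no letter $t$, and two have exactly $j$ letters $t$ for each $j\ge1$. Summing over $j=k-1,k-3,\dots$ gives at most $k$ labels.

After any shifting, the loops are labeled by conjugates $s'$ of $s$ and $t'$ of $t$. These are distinct reflections, so $s't'$ has infinite order. The loop labels can be arranged to have product $(s't')^{N-2i}$ for each $0\le i\le N/2$. Listing the other edges last, in a fixed way, gives more than $k$ products.
\end{proof}

If $k+1$ is a power of two, then the same example works over the dihedral group of order $4(k+1)$. So for finite groups the connectivity in Theorem~\ref{thm:main} cannot be sublinear in $|\Gamma|$.

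\subsection*{Reversing part of a product}

The next lemma turns a shortage of labels into a way of rearranging a product without changing its value.

\begin{lemma}\label{lem:reversal}
Let $H$ be a finite subgroup of $\Gamma$, let $r=\lfloor k/|H|\rfloor$, and let $x,m_1,\dots,m_{r+1}\in\Gamma$. Put $x_i=xm_1\cdots m_{i-1}$ and $y_i=m_i\cdots m_{r+1}$. If the union of the cosets $x_iy_i^{-1}H$ has at most $k$ elements, then there are $i<j$ and $h\in H$ with
\[
y_i=h\,y_j\,(m_i\cdots m_{j-1})^{-1}.
\]
\end{lemma}
\begin{proof}
Since $(r+1)|H|>k$, two of the cosets coincide. So $x_iy_i^{-1}=x_jy_j^{-1}h^{-1}$ for some $i<j$ and $h\in H$. Substitute $x_j=x_im_i\cdots m_{j-1}$, cancel $x_i$, and take inverses.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $\Lambda_1,\dots,\Lambda_m\subseteq\Gamma$ be sets which are closed under inverses, and let $P$ be the union of the sets $\Lambda_{\pi(1)}\cdots\Lambda_{\pi(m)}$ over all permutations $\pi$. Let $H$ be a finite subgroup, and let $r=\lfloor k/|H|\rfloor$. Suppose that $|P|\le k$ and that $H\Lambda_iH=\Lambda_i$ for at least $2r+1$ indices $i$. Then
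\[
H\Lambda_1H\Lambda_2\cdots H\Lambda_mH\subseteq P.
\]
\end{lemma}
\begin{proof}
An \emph{expression} is a product whose factors are one element of each $\Lambda_i$, in any order, together with some \emph{extra} factors from $H$. Replacing a run of consecutive factors by its formal inverse gives another expression. A factor from a set with $H\Lambda_iH=\Lambda_i$ is \emph{absorbing}. An extra factor next to an absorbing factor can be merged into it.

Suppose that some expression has value outside $P$, and choose one with as few extra factors as possible. It has an extra factor $g$. Since $P=P^{-1}$, we may assume that at least $r+1$ absorbing factors precede $g$. Write the expression as $xm_1\cdots m_{r+1}gz$, where each run $m_i$ begins with an absorbing factor. Define $x_i$ and $y_i$ as in Lemma~\ref{lem:reversal}.

For every $i$ and every $h\in H$, the factor $h$ in $x_iy_i^{-1}hz$ directly follows an absorbing factor. By minimality, the value of this expression is in $P$. So Lemma~\ref{lem:reversal} applies, and our expression has the same value as
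\[
x_i\,h\,y_j\,(m_i\cdots m_{j-1})^{-1}\,g\,z
\]
for some $i<j$ and $h\in H$. Here both $h$ and $g$ are next to absorbing factors. Merging them contradicts minimality.
\end{proof}

\section{Finding absorbers}\label{sec:absorbers}

In this section and the next, $(G,\gamma)$ satisfies the hypotheses of Theorem~\ref{thm:main}. We write $\ell=\ell(\Gamma,k)$, and we fix a family $\mathcal T$ of $180k\ell^3$ disjoint spanning trees.

We first show that a petal can be enlarged cheaply so that it gains a label, unless the rest of the graph has few squares.

\begin{lemma}\label{lem:growth}
Let $A$ be a petal, and let $F\subseteq E\setminus A$ contain disjoint spanning trees $T_1,\dots,T_6$. If $|H(F)|>|L(A)|$, then there are $e,f\in F$ and a petal $B\subseteq T_1\cup\dots\cup T_6\cup\{e,f\}$ with $|L(A\cup B)|>|L(A)|$.
\end{lemma}
\begin{proof}
Call a petal \emph{cheap} if it lies in $T_1\cup\dots\cup T_6\cup\{e,f\}$ for some $e,f\in F$. Put $\Lambda=L(A)$, and suppose that no cheap petal works. If $B$ is cheap and $x,y\in L(B)$, then $\Lambda x$, $\Lambda y$, and $y\Lambda$ are subsets of $L(A\cup B)$ of size $|\Lambda|$. Hence
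\begin{equation}\label{eq:saturated}
\Lambda x=\Lambda y=y\Lambda.
\end{equation}
By Lemma~\ref{lem:generators}, it follows that $y\Lambda=\Lambda y$ for all $y\in K(F)$. Therefore
\[
N=\{x\in K(F):\Lambda x=\Lambda\}
\]
is a normal subgroup of $K(F)$. Clearly $|N|\le|\Lambda|$.

Normalize on $T_1$, and let $e,f\in F$. Three of $T_2,\dots,T_6$ avoid $e$ and $f$, say $T_2,T_3,T_4$. Add edges of $T_4$ to $T_1\cup T_2\cup T_3\cup\{e,f\}$ to obtain an even set $B$. Then $B$ is a cheap petal which is spanning and $3$-edge-connected. By~\eqref{eq:saturated}, all elements of $L(B)$ have the same image in $K(F)/N$.

Apply Theorem~\ref{thm:KMM} to $B$ over this quotient. Shifting conjugates the labels of all closed walks at $a$ by one element, so the image of $K(B)$ is an elementary abelian $2$-group. It contains the images of $\gamma(\vec e)$ and $\gamma(\vec f)$. As $e$ and $f$ were arbitrary, $K(F)/N$ is generated by commuting elements of order at most two. So $H(F)\subseteq N$, contradicting $|H(F)|>|\Lambda|$.
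\end{proof}

\begin{lemma}\label{lem:few}
Let $S\subseteq\Gamma$ and $1\le q\le k$. If $|\Sq\langle S\rangle|>q$, then $|\Sq\langle Q\rangle|>q$ for some $Q\subseteq S$ with $|Q|\le2\ell$.
\end{lemma}
\begin{proof}
Begin with $Q=\emptyset$, and suppose that $N=\Sq\langle Q\rangle$ has order at most $q$. If $\Sq\langle Q,x,y\rangle=N$ for all $x,y\in S$, then $N$ is normal in $\langle S\rangle$, and the quotient is generated by commuting elements of order at most two. This gives $\Sq\langle S\rangle\subseteq N$, which is false. So we can enlarge $N$ by adding two elements to $Q$. By the definition of $\ell$, the order exceeds $q$ after at most $\ell$ steps.
\end{proof}

Next is a packing/covering duality for petals with many labels. The difficulty is that the trees used to build petals may themselves carry important labels. We overcome this by making several independent attempts.

\begin{lemma}\label{lem:EP}
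Let $s$ and $q$ be positive integers with $q\le k$ and $sq\le4k$. Let $F\subseteq E$ contain at least $96k\ell+1$ trees of $\mathcal T$. Then at least one of the following holds.
\begin{enumerate}
\item There are $s$ disjoint petals in $F$, each with more than $q$ labels, which together meet at most $32k$ trees of $\mathcal T$.
\item There is $Z\subseteq F$ with $|Z|\le24k\ell$ such that $F\setminus Z$ is spanning and $|H(F\setminus Z)|\le q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the trees of $\mathcal T$ in $F$, choose disjoint subfamilies $\mathcal T_1,\dots,\mathcal T_{3\ell}$, each with $24k$ trees. Let $E_i$ be the union of the trees in $\mathcal T_i$. For each $i$ separately we attempt to reach the first outcome.

Attempt $i$ builds the petals one at a time, each starting from the empty petal. It keeps a set $Z_i\subseteq F\setminus E_i$, which is initially empty. Suppose that the current petal has at most $q$ labels. Take six trees of $\mathcal T_i$ which have not been taken before, and let $F'$ be the union of these trees and $F\setminus(E_i\cup Z_i)$. If $|H(F')|\le q$, then the attempt fails. Otherwise we enlarge the current petal by applying Lemma~\ref{lem:growth} to $F'$, and we add to $Z_i$ those of $e$ and $f$ which are outside $E_i$. All edges used so far lie in the trees already taken or in $Z_i$, so the petals stay disjoint.

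Each petal needs at most $q$ steps, so an attempt has at most $4k$ steps. Thus $\mathcal T_i$ has enough trees, and $|Z_i|\le8k$. A successful attempt gives the first outcome.

Suppose that every attempt fails, and let $Z=\bigcup_iZ_i$. Then $|Z|\le24k\ell$. So some tree $T\in\mathcal T$ in $F$ avoids $Z$ and belongs to no $\mathcal T_i$. Suppose that $|H(F\setminus Z)|>q$. Normalize on $T$ and apply Lemma~\ref{lem:few} to obtain a set $Q\subseteq F\setminus Z$ of at most $2\ell$ edges with $|H(T\cup Q)|>q$. Some $E_i$ avoids $Q$. Then $T\cup Q$ lies in the set $F'$ at which attempt $i$ failed, a contradiction.
\end{proof}

\begin{proposition}\label{prop:absorbers}
There is a spanning set $F$ with $|E\setminus F|\le24k\ell^2$ and $|H(F)|\le k$ for which the following holds, where $r=\lfloor k/|H(F)|\rfloor$. There are $3r+1$ disjoint petals in $F$ which together meet at most $32k$ trees of $\mathcal T$, such that the set of labels of each is a full coset of $H(F)$ in $K(F)$.
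\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:EP} to $E$ with $s=1$ and $q=k$. The first outcome is impossible by completion, since $|L(G,\gamma)|\le k$. So after deleting at most $24k\ell$ edges we have a spanning set $F$ with $|H(F)|\le k$.

Now repeat the following, with $n=|H(F)|$ and $r=\lfloor k/n\rfloor$. If $n=1$, then we stop and take all the petals to be empty. Otherwise apply Lemma~\ref{lem:EP} to $F$ with $s=6r+2$ and $q=\lfloor n/2\rfloor$. Note that $sq\le(3r+1)n\le4k$.

In the second outcome we replace $F$ by $F\setminus Z$, which strictly decreases $H(F)$, and continue. In the first outcome we join the petals in pairs and stop. This works because, if $X$ and $Y$ are subsets of cosets $C$ and $C'$ of $H(F)$ in $K(F)$ and $|X|+|Y|>n$, then $XY=CC'$. Indeed, for $g\in CC'$ the subsets $X^{-1}g$ and $Y$ of $C'$ must meet.

The successive groups $H(F)$ form a chain of subgroups of order at most $k$, so we delete edges at most $\ell$ times. Hence at most $24k\ell^2$ edges are deleted, and $F$ always contains enough trees for Lemma~\ref{lem:EP}.
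\end{proof}

We call the petals of Proposition~\ref{prop:absorbers} \emph{absorbers}.

\section{The main theorem}\label{sec:main}

Fix $F$, $r$, and the absorbers from Proposition~\ref{prop:absorbers}. Put $K=K(F)$ and $H=H(F)$. Edges and arcs of $F$ are \emph{ordinary}, and the others are \emph{special}. Let $t\le24k\ell^2$ be the number of special edges.

A \emph{word} is a sequence of arcs which contains exactly one orientation of each edge of $G$. A \emph{padding} of a word is obtained by inserting any elements of $H$ at any positions. Its label is defined in the obvious way.

\begin{theorem}\label{thm:full}
There is a spanning tree $T^*\subseteq F$ such that, after normalizing on $T^*$, the label of every padding of every word is in $L(G,\gamma)$.
\end{theorem}

This implies Theorem~\ref{thm:main}. It also shows that the set of labels is a union of double cosets of $H$. In particular, if deleting at most $24k\ell^2$ edges never decreases $H(E)$, then the labels form a full coset of $H(E)$.

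We need some preparation. For now, normalize on a tree $T_0\in\mathcal T$ with $T_0\subseteq F$. Then the ordinary labels generate $K$. View $U=K/H$ as a finite vector space over $\mathbb F_2$. For $X\subseteq F$, let $\bar\gamma(X)\in U$ be the sum of the images of the labels of the edges in $X$. This does not depend on orientations.

The group $U$ acts by conjugation on the double cosets of $H$. For a special arc $\vec e$ and $u=xH\in U$, put
\[
\Theta(\vec e,u)=Hx\gamma(\vec e)x^{-1}H.
\]
Let $U_e\subseteq U$ be the stabilizer of $H\gamma(\vec e)H$, which does not depend on the orientation of $e$. The sets $\Theta(\vec e,u)$ and $\Theta(\vec e,u')$ are equal if $u-u'\in U_e$, and disjoint otherwise.

Consider a word whose special arcs are $\vec e_1,\dots,\vec e_t$, in this order. Let $x_j$ be the product of the ordinary labels which precede $\vec e_j$, and let $x$ be the product of all the ordinary labels, in their order in the word. The label of the word is
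\begin{equation}\label{eq:word}
\bigl(x_1\gamma(\vec e_1)x_1^{-1}\bigr)\cdots\bigl(x_t\gamma(\vec e_t)x_t^{-1}\bigr)\,x.
\end{equation}
Call $u_j=x_jH\in U$ the \emph{offset} of $\vec e_j$. Since $H$ is normal in $K$, the set of labels of the paddings of the word is exactly
\begin{equation}\label{eq:padded}
\Theta(\vec e_1,u_1)\cdots\Theta(\vec e_t,u_t)\,\bar\gamma(F),
\end{equation}
where $\bar\gamma(F)$ is regarded as a coset of $H$. So this set depends only on the sequence of special arcs and on each offset $u_j$ modulo $U_{e_j}$. The space $U$ can be huge, but only a small quotient of it matters for each special edge.

\begin{lemma}\label{lem:dimension}
For every special edge $e$, we have $\dim(U/U_e)\le\ell-1$.
\end{lemma}
\begin{proof}
We first show that $|U/U_e|\le k$. Otherwise there is a set $Q\subseteq F$ of $\lfloor\log_2k\rfloor+1\le k$ edges whose labels are linearly independent in $U/U_e$. Choose $2t+3$ trees of $\mathcal T$, other than $T_0$, which lie in $F\setminus Q$. Use $2t$ of them to route one arc of each special edge. This gives disjoint circuits $C_1,\dots,C_t$, where $C_t$ contains $\vec e$. Use two more to form a spanning petal $B$, and leave the last one untouched.

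For each $Q'\subseteq Q$, add edges of $T_0$ to $Q'$ to obtain an even set $X$. Then $\bar\gamma(X)=\bar\gamma(Q')$, and $B\cup X$ is a petal. By completion there is an Eulerian trail which traverses $C_1,\dots,C_{t-1}$, then $B\cup X$, then $C_t$, and then the remaining edges. By~\eqref{eq:word}, its label lies in
\[
y\,\Theta\bigl(\vec e,u+\bar\gamma(Q')\bigr)\,\bar\gamma(F),
\]
where $y\in\Gamma$ and $u\in U$ do not depend on $Q'$. These $2^{|Q|}>k$ sets are pairwise disjoint, a contradiction.

Let $d=\dim(U/U_e)$, so that $2^d\le k$. The group $K$ is finite, and $2^d$ divides its order. A Sylow $2$-subgroup of $K$ contains a chain of subgroups of orders $1,2,\dots,2^d$. Hence $d+1\le\ell$.
\end{proof}

The next lemma gives each special edge a private set of edges with which to adjust its offset. It is also the step that selects the shifting.

\begin{lemma}\label{lem:steering}
There is a set $Y\subseteq F$, disjoint from the absorbers, which contains $4t+2k+1$ spanning trees and a set $I_e$ for each special edge $e$, all pairwise disjoint, such that the following holds. For every special edge $e$ and every even set $X\subseteq Y$, there is an even set $X'\subseteq I_e$ with $\bar\gamma(X')\equiv\bar\gamma(X)\pmod{U_e}$.
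\end{lemma}
\begin{proof}
Let $S$ be obtained from $F$ by deleting the absorbers. It contains $\theta\ge180k\ell^3-t-32k$ disjoint spanning trees. We define $N=5t+2k+1$ matroids on $S$. Take $4t+2k+1$ copies of the cycle matroid. For each special edge $e$, also take the binary matroid in which an edge $f$ with ends $v$ and $w$ is represented by
\[
\bigl(\mathbf 1_v+\mathbf 1_w,\ \bar\gamma(\{f\})+U_e\bigr)\in\mathbb F_2^{V(G)}\times U/U_e.
\]
Denote the rank functions by $\rho_1,\dots,\rho_N$.

The matroid union theorem~\cite[Chapter 42]{Schrijver} says that the largest size of a union of disjoint sets $J_1,\dots,J_N$, where $J_i$ is independent in the $i$th matroid, equals
\[
\min_{Y\subseteq S}\Bigl(|S\setminus Y|+\sum_i\rho_i(Y)\Bigr).
\]
Choose optimal sets $J_i$ and a minimizer $Y$. Equality forces $J_i\cap Y$ to be a basis of $Y$ in the $i$th matroid, for every $i$.

Let $c$ be the number of components of $(V(G),Y)$. Then $\rho_i(Y)\ge|V(G)|-c$ for all $i$. By Lemma~\ref{lem:dimension}, each of the last $t$ matroids has rank at most $|V(G)|-1+(\ell-1)$. Comparing $Y$ with $S$ in the minimum gives
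\[
\theta(c-1)\le|S\setminus Y|\le\sum_i\bigl(\rho_i(S)-\rho_i(Y)\bigr)\le N(c-1)+t(\ell-1).
\]
On the other hand,
\[
\theta-N-t(\ell-1)\ge180k\ell^3-t(\ell+5)-34k-1>0,
\]
because $t(\ell+5)\le144k\ell^3$. Hence $c=1$. So the bases of $Y$ in the cycle matroids are spanning trees. Let $I_e$ be the basis of $Y$ in the matroid for $e$. The sum of the vectors of any $X\subseteq Y$ equals the sum of the vectors of some $X'\subseteq I_e$, which proves the last assertion.
\end{proof}

We are now ready to prove the theorem. The idea is to rearrange a word so that it breaks few absorbers, and then to build a trail with the same offsets.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $T^*$ be one of the trees from Lemma~\ref{lem:steering}, and normalize on it. This multiplies each label on the left and right by elements of $K$. It does not change $K$, $H$, the labels of petals, or $\bar\gamma(X)$ for even $X$. Since $K/H$ is abelian, it does not change any $U_e$ either. The formulas~\eqref{eq:word} and~\eqref{eq:padded} hold for the new labeling too.

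Every $X\subseteq Y$ can now be made even, without changing $\bar\gamma(X)$, by taking its symmetric difference with a subset of $T^*$. So Lemma~\ref{lem:steering} gives the following.
\begin{itemize}
\item[($*$)] For every special edge $e$ and every $X\subseteq Y$, there is an even set $X'\subseteq I_e$ with $\bar\gamma(X')\equiv\bar\gamma(X)\pmod{U_e}$.
\end{itemize}

Write $L=L(G,\gamma)$. An ordinary edge is \emph{early} in a padded word if some special arc comes after it. Suppose that some padded word has label outside $L$, and choose such a padded word $w$ with as few early edges as possible.

\begin{claim}\label{clm:early}
At most $r$ edges are early in $w$.
\end{claim}
\begin{proof}
Suppose otherwise. Write $w=xm_1\cdots m_{r+1}z$, where $z$ is the part after the last special arc and each run $m_i$ begins with an early edge. Define $x_i$ and $y_i$ as in Lemma~\ref{lem:reversal}. For every $i$ and every $h\in H$, consider the padded word $x_iy_i^{-1}hz$. The first edge of $m_i$ is not early in it, and neither is any edge of $z$. So it has fewer early edges than $w$, and its label is in $L$.

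By Lemma~\ref{lem:reversal}, the label of $w$ equals that of
\[
x_i\,h\,y_j\,(m_i\cdots m_{j-1})^{-1}z
\]
for some $i<j$ and $h\in H$. For the same reason as before, this padded word has fewer early edges than $w$. This is a contradiction.
\end{proof}

Let $\vec e_1,\dots,\vec e_t$ be the special arcs of $w$, in order, and let $u_1,\dots,u_t$ be their offsets. Let $D$ be the set of early edges of $w$ which are not in $Y$. By Claim~\ref{clm:early}, we have $|D|\le r\le k$. So at least $2r+1$ absorbers avoid $D$; call them \emph{intact}.

We construct an Eulerian trail $W$ from the trees of Lemma~\ref{lem:steering} other than $T^*$, using each at most once. Route every special arc of $w$, and every arc of $w$ whose edge is in $D$. This is possible because none of these edges is in $Y$. Also form spanning petals $B_1,\dots,B_t$. Altogether we use at most $4t+2k$ trees.

List the routed circuits in the order in which their arcs occur in $w$. Immediately before the circuit for $\vec e_j$, insert a circuit at $a$ with edge set $B_j\cup X_j$, where $X_j\subseteq I_{e_j}$ is an even set to be chosen. Next list a circuit for each intact absorber. All these circuits are disjoint and avoid $T^*$. So the remaining edges form a trail $R$ from $a$ to $b$, which we list last. This defines $W$. Note that $R$ has no special edge.

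We choose $X_1,\dots,X_t$ in this order. The ordinary edges outside $Y$ which precede $\vec e_j$ are the same in $W$ as in $w$: in both, they are the edges of $D$ which precede $\vec e_j$ in $w$. Hence the offset of $\vec e_j$ in $W$ is
\[
u_j+\bar\gamma(X)+\bar\gamma(X_j),
\]
where $X\subseteq Y$ is determined by the earlier choices. By~($*$), we can choose $X_j$ so that this offset is congruent to $u_j$ modulo $U_{e_j}$. Now~\eqref{eq:padded} shows that $w$ has the same label as some padding of $W$.

Each listed circuit has at most one special arc, and every ordinary label normalizes $H$. So we can move each inserted element to an end of its circuit, or to the beginning of $R$, replacing it by a conjugate in $H$. Thus the label of $w$ lies in
\[
H\Lambda_1H\Lambda_2\cdots H\Lambda_mH\,\gamma(R),
\]
where $\Lambda_1,\dots,\Lambda_m$ are the sets of labels of the petals given by the listed circuits.

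Define $P$ as in Lemma~\ref{lem:absorb}. By completion $P\gamma(R)\subseteq L$, so $|P|\le k$. Each intact absorber satisfies $H\Lambda_iH=\Lambda_i$. By Lemma~\ref{lem:absorb}, the label of $w$ is in $P\gamma(R)\subseteq L$. This contradiction completes the proof.
\end{proof}

\section{Subgroups and decompositions}\label{sec:applications}

We begin with the generated subgroup of a one-vertex graph.

\begin{lemma}\label{lem:bouquet}
Let $g_1,\dots,g_m\in\Gamma$, and let $\Pi$ be the set of products of $g_1^{\pm1},\dots,g_m^{\pm1}$ over all orders and signs. Then the elements $xy^{-1}$ with $x,y\in\Pi$ generate $\Sq\langle g_1,\dots,g_m\rangle$.
\end{lemma}
\begin{proof}
Let $N$ be the group which these elements generate. Clearly $N\subseteq\Sq\langle g_1,\dots,g_m\rangle$. For $I\subseteq\{1,\dots,m\}$, let $x$ be a product of the elements $g_i^{\pm1}$ with $i\in I$, in any order and with any signs. Any two such products can be extended to members of $\Pi$ by the same suffix. So the coset $Nx$ depends only on $I$; call it $N_I$.

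For $i\notin I$ we have $N_Ig_i=N_Ig_i^{-1}=N_{I\cup\{i\}}$. It follows that $N_Ig_i=N_{I\triangle\{i\}}$ for all $I$ and $i$. Thus the $g_i$ act on these cosets as commuting permutations of order at most two. So every square fixes $N_\emptyset=N$, and hence belongs to $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
Normalizing does not change the elements $xy^{-1}$. After normalizing, the edge labels generate $K=K(E)$, so all these elements lie in $\Sq(K)$. Under the hypotheses of Theorem~\ref{thm:main}, the result now follows from Theorem~\ref{thm:full} and Lemma~\ref{lem:bouquet}.

Suppose instead that $\Gamma$ is finite, and put $\ell=\ell(\Gamma,|\Gamma|)$. By completion and Lemma~\ref{lem:bouquet}, it suffices to find disjoint circuits at $a$ which avoid a spanning tree and whose labels generate $K$.

Take $5\ell^2$ disjoint spanning trees, and let $F$ be their union. As long as discarding at most $3\ell$ of the trees decreases $K(F)$, do so and update $F$. This happens at most $\ell-1$ times. So at least $2\ell^2+3\ell\ge5\ell$ trees remain.

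Now choose circuits in $F$ one at a time. Each must meet at most three trees, none of them met before, and have its label outside the group generated by the previous labels. We choose at most $\ell-1$ circuits. So at every stage the union $F'$ of the untouched trees has $K(F')=K(F)$. By Lemma~\ref{lem:generators}, we can continue until the labels generate $K(F)$.

Finally, normalize on a tree in $F$. There are at most $\ell-1$ edges outside $F$ whose labels, together with $K(F)$, generate $K$. Route an arc $\vec e$ of each, using two untouched trees of its own. The resulting circuit has label in $K(F)\gamma(\vec e)K(F)$. So the labels of all our circuits generate $K$, and they meet at most $5(\ell-1)$ of the remaining trees.
\end{proof}

No constant connectivity suffices for all finite groups in Theorem~\ref{thm:subgroup}. To see this, let $c$ be even, let $\mathbb Z_2^{c+1}$ have basis $p_1,\dots,p_c,s$, and let $\Gamma=\mathbb Z_3\wr\mathbb Z_2^{c+1}$. Let $z$ generate the copy of $\mathbb Z_3$ at coordinate $0$. Join $a=b$ to a vertex $v$ by edges labeled $p_1,\dots,p_c$. Add a loop labeled $s$ at $v$ and a loop labeled $z$ at $a$. No circuit at $a$ which avoids the second loop has label $s$. So every element $xy^{-1}$ lies in the base group and is trivial at coordinate $s$. However, a closed walk at $a$ has label $s$, and so $sz^2s^{-1}\in\Sq(K)$.

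We conclude with circuit decompositions. A \emph{$p$-decomposition} is a sequence $(C_1,\dots,C_p)$ of circuits at $a$, possibly empty, whose edge sets partition $E$. Its \emph{label} is $(\gamma(C_1),\dots,\gamma(C_p))$.

\begin{corollary}\label{cor:decomp}
Let $(G,\gamma)$ be an Eulerian group-labeled graph whose $p$-decompositions have at most $k$ labels, and put $k'=2^{p-1}k$. If $G$ is $360k'\log_2^3(2k')$-edge-connected, then there is a shifting $\gamma'$ with the following property. However the edges are oriented and arranged into $p$ lists, there is a $p$-decomposition in which $\gamma'(C_i)$ is the product of the $\gamma'$-labels in the $i$th list, for every $i$.
\end{corollary}
\begin{proof}
Work in the free product $\Gamma*\langle z\rangle$, where $z$ has infinite order. Add $p-1$ loops labeled $z$ at $a$, and take $b=a$. Every Eulerian circuit of the new graph has label $g_1z^{\pm1}g_2\cdots z^{\pm1}g_p$, where $(g_1,\dots,g_p)$ is the label of a $p$-decomposition of $G$. So there are at most $k'$ labels, and Theorem~\ref{thm:full} applies. The resulting shifting normalizes on a spanning tree, so it uses only elements of $\Gamma$ and does not change the new loops.

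If the lists have products $w_1,\dots,w_p$, then some Eulerian circuit has label $w_1zw_2\cdots zw_p$. By considering the exponent sum of $z$, every new loop contributes $z$ to this circuit. The normal form for free products now gives $g_i=w_i$ for every $i$.
\end{proof}

\end{document}
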